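\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\newcommand{\En}[1]{\mathbf{En}\,#1}
\newcommand{\De}{\mathbf{De}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Img}{\mathrm{Im}\,}

\begin{document}

\title{Zero-Error Distributed Function Compression\\ for Any Number of Nested Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a zero-error distributed function compression system with $m$ encoders and one decoder, in which the $j$th encoder observes the sources $X_j,\dots,X_m$. For $m=2$, Guang and Zhang found the compression capacity of the binary arithmetic sum, and Zhang, Yang and Guang recently extended this to arbitrary sources and functions. We determine the compression capacity and the rate region for every $m$, every joint distribution on finite alphabets and every target function. The answer is given by a single-letter game in which the source and the coder move alternately. An explicit bound on the auxiliary alphabets makes the capacity computable to any prescribed accuracy. For three encoders, we obtain the capacity of the binary arithmetic sum in closed form, and we exhibit a rate region with a curved boundary, which cannot occur for two encoders. We also solve a family of arithmetic sums with two overlapping encoders. As an application, we obtain a general upper bound for network function computation. On a five-node network, it is smaller than the cut-set bound of Guang \emph{et al.} by an arbitrarily large factor.
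\end{abstract}

\section{Introduction}

This paper concerns the zero-error distributed function compression system in Fig.~\ref{fig:model}. It has $m$ correlated memoryless sources $X_1,\dots,X_m$ on finite alphabets, $m$ encoders and one decoder $\De$. The encoder $\En{j}$ observes $X_j,\dots,X_m$ and reaches $\De$ through a channel with capacity constraint $C_j$. The encoders are therefore \emph{nested}: each sees everything that the next one sees. The decoder must recover a target function $f(X_1,\dots,X_m)$ with zero error. We denote this model by $(C_1,\dots,C_m;f)$. Its \emph{compression capacity} is the largest number of function values that can be delivered, on average, per use of the system.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,thick,box/.style={draw,minimum width=1.3cm,minimum height=0.65cm}]
\node[box] (e1) at (0,1.3) {$\En{1}$};
\node[box] (e2) at (0,0.3) {$\En{2}$};
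\node at (0,-0.4) {$\vdots$};
\node[box] (em) at (0,-1.3) {$\En{m}$};
\node[box] (d) at (3.8,0) {$\De$};
\draw[->] (-1.6,1.3) node[left] {$X_1,X_2,\dots,X_m$} -- (e1);
\draw[->] (-1.6,0.3) node[left] {$X_2,\dots,X_m$} -- (e2);
\draw[->] (-1.6,-1.3) node[left] {$X_m$} -- (em);
\draw[->] (e1) -- node[above] {$C_1$} (d);
\draw[->] (e2) -- node[below] {$C_2$} (d);
\draw[->] (em) -- node[below] {$C_m$} (d);
\draw[->] (d) -- (5.4,0) node[right] {$f(X_1,\dots,X_m)$};
\end{tikzpicture}
\caption{The model $(C_1,\dots,C_m;f)$ with nested encoders.}\label{fig:model}
\end{figure}

\subsection{Related Works}

Guang and Zhang~\cite{GZ} introduced the two-encoder system for binary sources of full support and the arithmetic sum. Their main theorem treats nested encoders and gives the capacity $(C_1-C_2)\log_3 2+C_2$ for $C_1\ge C_2$. They left arbitrary sources and functions open. Zhang, Yang and Guang~\cite{ZYG} recently settled this question for two nested encoders, by expressing the rate region through fractional covering numbers and proving that these numbers are multiplicative. Their theorem, recalled in \eqref{eq:ZYG}, is the closest result to ours. We know of no earlier characterization for three or more nested encoders.

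With vanishing error, the two-encoder system is related to the helper problem of Ahlswede and K\"orner~\cite{AK} and Wyner~\cite{Wyner}. We reuse their auxiliary variable, which consists of a message and the past of the source. Treating a worst-case source as a player goes back to Berger~\cite{Berger}, and covering by types is standard~\cite{CK}. Entropy methods for isoperimetric problems in product spaces appear in~\cite{AYZ}. When the encoders are not nested, zero-error compression includes the side information problem of Witsenhausen~\cite{Wits}, which is tied to the Shannon capacity of graphs~\cite{Shannon,Lovasz}.

In network function computation, general cut-set bounds were developed in~\cite{AFKZ,Huang,GYYL}. The strongest of these, due to Guang \emph{et al.}~\cite{GYYL}, was shown in~\cite{GZ} not to be tight. The asymmetric diamond network was studied in~\cite{Wang,Diamond}.

\subsection{Contributions and Organization of the Paper}

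Our main result, Theorem~\ref{thm:main}, gives the capacity and the rate region of $(C_1,\dots,C_m;f)$ for all $m$, with no assumption on the distribution or on $f$. The key step is in the converse. We generate the sources one layer at a time, letting each new symbol depend on the messages already formed and on the past of the previous layer. Every code then becomes a strategy in a single-letter game.

New behavior appears at $m=3$. For two encoders, the rate region is always a polygon, and coverings by product sets attain it. For three encoders, we find an example whose boundary contains a strictly convex arc, attained by coverings with Hamming balls. We also give a closed form for the three-encoder binary arithmetic sum.

The main result has two limits. The auxiliary alphabets are bounded explicitly for each accuracy, but we do not know whether one finite size gives the exact value when $m\ge3$. For encoders that are not nested we solve only special cases; the general problem contains the Shannon capacity of odd cycles.

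Section~\ref{sec:model} defines the model, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:three} treats three encoders, and Section~\ref{sec:nonnested} treats encoders that are not nested. Section~\ref{sec:net} contains the application to network function computation. Section~\ref{sec:concl} concludes the paper.

\section{Model of Distributed Function Compression}\label{sec:model}

Let $m\ge2$, and let $X_1,\dots,X_m$ have an arbitrary joint distribution on finite alphabets. Put $Y_j\triangleq(X_j,\dots,X_m)$, and let $\mY_j$ be the support of $Y_j$. Deleting the first component defines a surjection $\pi:\mY_j\to\mY_{j+1}$, where $\mY_{m+1}$ is a singleton. The \emph{target function} $f$ is any nonconstant function on $\mY_1$. Both $f$ and $\pi$ act on sequences componentwise. Logarithms have base $2$, and $h$ is the binary entropy function. We abbreviate $(U_{j+1},\dots,U_m)$ to $U_{>j}$ and $(U_j,\dots,U_m)$ to $U_{\ge j}$, and do the same for other indexed families.

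A \emph{$k$-shot code} consists of encoding functions $\phi_j$ on $\mY_j^k$, $1\le j\le m$, and a decoding function $\psi$. It is \emph{admissible} if
\[
\psi\big(\phi_1(\vec y_1),\dots,\phi_m(\vec y_m)\big)=f(\vec y_1)\qquad\text{for all }\vec y_1\in\mY_1^k,
\]
where $\vec y_{j+1}=\pi(\vec y_j)$. Thus the distribution matters only through its support. Given $C_1,\dots,C_m>0$, the code uses the system $n=\max_j\lceil\log|\Img\phi_j|/C_j\rceil$ times. As in~\cite{GZ}, the \emph{compression capacity} $\mC(C_1,\dots,C_m;f)$ is the supremum of $k/n$ over admissible codes.

The \emph{rate region} $\fR$ is the closure of the set of vectors $R=(R_1,\dots,R_m)$ for which some admissible code has $\log|\Img\phi_j|\le kR_j$ for all $j$. Concatenation of codes shows that $\fR$ is convex. It also makes the rounding in $n$ negligible, so
\begin{equation}\label{eq:cap-region}
\mC(C_1,\dots,C_m;f)^{-1}=\inf\big\{t:\ (tC_1,\dots,tC_m)\in\fR\big\}.
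\end{equation}

For $y\in\mY_2$, let $N(y)\triangleq\{f(y'):y'\in\mY_1,\ \pi(y')=y\}$. For $B\subseteq\mY_2$, let $N(B)\triangleq\bigcup_{y\in B}N(y)$. Define
\[
\Gamma_s\triangleq\min\Big\{\sum_{B\subseteq\mY_2}\mu_B|N(B)|^s:\ \mu\ge0,\ \sum_{B\ni y}\mu_B\ge1\ \text{for all }y\in\mY_2\Big\}.
\]
The theorem of~\cite{ZYG} states that, for $m=2$,
\begin{equation}\label{eq:ZYG}
\fR=\big\{(R_1,R_2)\ge0:\ sR_1+R_2\ge\log\Gamma_s\ \text{for all }s\ge1\big\}.
\end{equation}
We use \eqref{eq:ZYG} only in Remark~\ref{rem:polygon} and in the direct part of Theorem~\ref{thm:sum}.

\begin{remark}\label{rem:polygon}
The region \eqref{eq:ZYG} is a polygon. Indeed, the constraints on $\mu$ do not depend on $s$, so $\Gamma_s$ is the minimum of finitely many exponential sums in $s$. Each sum is log-convex, and two distinct sums agree at finitely many points. Hence $[1,\infty)$ splits into finitely many intervals on which $\log\Gamma_s$ is convex. Only the constraints at their endpoints are needed, together with the limiting constraint $R_1\ge\max_y\log|N(y)|$.
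\end{remark}

\section{Characterization of the Compression Capacity}\label{sec:main}

We first define the game. In it, the random variables $Y_j$ keep their alphabets, but the players choose their distribution.

\begin{definition}\label{def:game}
The \emph{compression game} has two players, the \emph{source} and the \emph{coder}, who see all earlier moves. The rounds are $j=m,m-1,\dots,1$. In round $j$:
\begin{enumerate}
\item the source chooses a conditional distribution $\Lambda_j(y_j\mid y_{j+1},u_{>j})$ supported on the $y_j\in\mY_j$ with $\pi(y_j)=y_{j+1}$; in round $m$, this is just a distribution on $\mY_m$;
\item if $j\ge2$, the coder then chooses a finite set $\mU_j$ and a conditional distribution $W_j(u_j\mid y_j,u_{>j})$ on $\mU_j$.
\end{enumerate}
The product of the moves is a joint distribution of $(Y_1,U_2,\dots,U_m)$. With $Z=f(Y_1)$, the \emph{costs} of the play are
\[
I_1\triangleq H(Z\mid U_{>1}),\qquad I_j\triangleq I(U_j;Y_j\mid U_{>j}),\quad 2\le j\le m.
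\]
\end{definition}

Let $\fG$ be the set of vectors $R$ for which the coder has a strategy ensuring $I_j\le R_j$ for all $j$ in every play. Let
\begin{equation}\label{eq:V}
V\triangleq\sup_{\Lambda_m}\ \inf_{W_m}\ \sup_{\Lambda_{m-1}}\ \cdots\ \inf_{W_2}\ \sup_{\Lambda_1}\ \max_{1\le j\le m}\frac{I_j}{C_j}.
\end{equation}
For a positive integer $L$, define $\fG_L$ and $V_L$ in the same way, but with each $\mU_j$ fixed to be a set of size $(L+1)^{|\mY_j|}$. Put $\eta_L\triangleq\log(1+|\mY_2|/L)$.

\begin{theorem}\label{thm:main}
Consider the model $(C_1,\dots,C_m;f)$ with any $m\ge2$, any joint distribution and any nonconstant target function. Then $\fR$ is the closure of $\fG$, and
\[
\mC(C_1,\dots,C_m;f)=1/V.
\]
Moreover, for every positive integer $L$,
\[
V\le V_L\le V+\frac{\eta_L}{\min_jC_j}.
\]
\end{theorem}

The number $V_L$ is a finite alternation of maxima and minima over products of simplices, and its objective has an explicit modulus of continuity. It can therefore be approximated on a finite grid. So the theorem yields an algorithm that computes the capacity to any prescribed accuracy.

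\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{Direct Part:}

We show that $\fG\subseteq\fR$. We need two lemmas, proved in Appendices~\ref{app:alphabet} and~\ref{app:cover}.

\begin{lemma}\label{lem:alphabet}
If $R\in\fG$, then $(R_1+\eta_L,\dots,R_m+\eta_L)\in\fG_L$.
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $\tau$ be the joint type of a triple of length-$k$ sequences over finite sets $\mathcal S,\mY,\mU$, and let $\vec s$ have type $\tau_S$. There is a list of at most $2^{kI_\tau(U;Y\mid S)+O(\log k)}$ sequences in $\mU^k$ with the following property. Whenever $(\vec s,\vec y)$ has type $\tau_{SY}$, some $\vec u$ in the list makes $(\vec s,\vec y,\vec u)$ have type $\tau$. The implied constant depends only on the alphabet sizes.
\end{lemma}

Since $\fR$ is closed and $\eta_L\to0$, Lemma~\ref{lem:alphabet} reduces our task to proving $\fG_L\subseteq\fR$. Fix $R\in\fG_L$ and a strategy $\sigma$ that ensures it. Fix also one list from Lemma~\ref{lem:cover} for every type and every conditioning sequence.

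Each input $\vec y_1\in\mY_1^k$ determines a play of the game and sequences $\vec u_m,\dots,\vec u_2$ as follows. Suppose that the rounds before round $j$ have produced $\vec u_{>j}$.
\begin{itemize}
\item Let $\tau_j'$ be the joint type of $(\vec y_j,\vec u_{>j})$. The source's move $\Lambda_j$ is the conditional distribution of $y_j$ given $(y_{j+1},u_{>j})$ under $\tau_j'$. A fixed legal default is used on conditions of mass zero.
\item If $j\ge2$, let $W_j$ be the reply of $\sigma$. Round $\tau_j'W_j$, by a fixed rule, to a type $\tau_j$ that has marginal $\tau'_j$ and differs from $\tau_j'W_j$ by at most $1/k$ in each entry. Let $\vec u_j$ be the first sequence in the list for $(\tau_j,\vec u_{>j})$ such that $(\vec y_j,\vec u_{\ge j})$ has type $\tau_j$.
\item If $j=1$, put $\tau_1=\tau_1'$.
\end{itemize}
Rounds $m,\dots,j$ depend only on $\vec y_j$, so $\En{j}$ can carry them out.

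For $j\ge2$, the encoder $\En{j}$ sends $\tau_j$ and the position of $\vec u_j$ in its list. The encoder $\En{1}$ sends $\tau_1$ and the position of $f(\vec y_1)$ among the sequences that have the same joint type with $\vec u_{>1}$. There are at most $2^{kH_{\tau_1}(Z\mid U_{>1})}$ such sequences. The decoder recovers $\vec u_m,\dots,\vec u_2$ and $f(\vec y_1)$ in this order, so the code is admissible.

To bound the message sizes, let $P_j$ be the distribution of $(Y_j,U_{\ge j})$ in the play for $j\ge2$, and let $P_1$ be that of $(Y_1,U_{>1})$. Let $P_{m+1}=\tau_{m+1}$ be the point mass. For $j\ge2$, we have $P_j=P_{j+1}\Lambda_jW_j$ and $\tau_j'=\tau_{j+1}\Lambda_j$. Applying the same conditional distributions does not increase the $\ell_1$ distance. Hence
\[
\|\tau_j-P_j\|_1\le\|\tau_{j+1}-P_{j+1}\|_1+\frac{|\mY_j|\,|\mU_j|\cdots|\mU_m|}{k}.
\]
For $j=1$, the same bound holds without the last term. Thus $\|\tau_j-P_j\|_1=O(1/k)$ for all $j$, uniformly in the input.

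It follows that the $j$th cost evaluated under $\tau_j$ is at most $I_j+O(k^{-1}\log k)$. The play follows $\sigma$, so $I_j\le R_j$. There are only polynomially many types, and therefore
\[
\log|\Img\phi_j|\le kR_j+O(\log k),\qquad 1\le j\le m.
\]
This proves $R\in\fR$.

\smallskip
\noindent\textbf{Converse Part:}

Fix an admissible $k$-shot code. We construct a strategy for the coder that ensures
\begin{equation}\label{eq:conv}
kI_j\le\log|\Img\phi_j|,\qquad 1\le j\le m.
\end{equation}

As the game proceeds, the coder builds random sequences $\bY_j=(Y_{j,1},\dots,Y_{j,k})\in\mY_j^k$ with $\pi(\bY_j)=\bY_{j+1}$. Write $Y_j^{i-1}=(Y_{j,1},\dots,Y_{j,i-1})$, and put
\[
M_j\triangleq\phi_j(\bY_j),\qquad U_{j,i}\triangleq\big(i,\,M_{\ge j},\,Y_j^{i-1}\big).
\]
Note that $U_{j,i}$ determines $U_{l,i}$ for every $l>j$. Let $Y_{m+1,i}$ and $U_{m+1,i}$ be constants. Let $J$ be uniform on $\{1,\dots,k\}$ and independent of all the sequences. The coder maintains the following invariant:
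\begin{equation}\label{eq:inv}
\text{after round $j\ge2$, the game variables $(Y_j,U_{\ge j})$ have the law of $(Y_{j,J},U_{\ge j,J})$.}
\end{equation}

Suppose that the source plays $\Lambda_j$. Given $\bY_{j+1}$, generate $Y_{j,1},\dots,Y_{j,k}$ independently, with
\[
Y_{j,i}\sim\Lambda_j\big(\,\cdot\mid Y_{j+1,i},U_{>j,i}\big).
\]
By the invariant for the previous round, $(Y_{j,J},U_{>j,J})$ has the law of the game variables $(Y_j,U_{>j})$. If $j\ge2$, the coder plays as $W_j$ the conditional distribution of $U_{j,J}$ given $(Y_{j,J},U_{>j,J})$. This restores \eqref{eq:inv}.

We claim that
\begin{equation}\label{eq:markov}
Y_{j,i}\ \text{and}\ Y_j^{i-1}\ \text{are conditionally independent given}\ U_{j+1,i}.
\end{equation}
To see this, write $Y_{j,t}$ as a function of $(Y_{j+1,t},U_{>j,t},\xi_t)$, where $\xi_1,\dots,\xi_k$ are independent of one another and of $\bY_{j+1}$. For $t<i$, the pair $(Y_{j+1,t},U_{>j,t})$ is a function of $U_{j+1,i}$. So $Y_j^{i-1}$ is a function of $U_{j+1,i}$ and $(\xi_1,\dots,\xi_{i-1})$. On the other hand, $(Y_{j,i},U_{j+1,i})$ is a function of $(\bY_{j+1},\xi_i)$, and is thus independent of $(\xi_1,\dots,\xi_{i-1})$. This proves \eqref{eq:markov}.

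Let $j\ge2$. Since $Y_j^{i-1}$ determines $Y_{j+1}^{i-1}$, \eqref{eq:markov} gives
\[
kH(Y_j\mid U_{>j})=\sum_{i=1}^kH(Y_{j,i}\mid U_{j+1,i})=\sum_{i=1}^kH(Y_{j,i}\mid M_{>j},Y_j^{i-1})=H(\bY_j\mid M_{>j}).
\]
The first equality holds for $j<m$ because $U_{j+1,J}$ contains $J$, and for $j=m$ because the $Y_{m,i}$ are identically distributed. By the definition of $U_{j,i}$, we also have $kH(Y_j\mid U_{\ge j})=H(\bY_j\mid M_{\ge j})$. Subtracting,
\[
kI_j=I(M_j;\bY_j\mid M_{>j})\le\log|\Img\phi_j|.
\]

For $j=1$, let $Z_i=f(Y_{1,i})$. By \eqref{eq:markov} again,
\[
kI_1=\sum_{i=1}^kH(Z_i\mid M_{>1},Y_1^{i-1})\le\sum_{i=1}^kH(Z_i\mid M_{>1},Z^{i-1})=H\big(f(\bY_1)\mid M_{>1}\big).
\]
The sequence $\bY_1$ always lies in $\mY_1^k$, so admissibility makes $f(\bY_1)$ a function of $M_1,\dots,M_m$. The last entropy is therefore at most $\log|\Img\phi_1|$. This proves \eqref{eq:conv}, and hence $\fR$ is the closure of $\fG$.

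Finally, backward induction in \eqref{eq:V} gives $V=\inf\{t:(tC_1,\dots,tC_m)\in\fG\}$, and likewise for $V_L$ and $\fG_L$. The set $\fG$ is closed under increasing coordinates, and all $C_j$ are positive, so replacing $\fG$ by its closure does not change this infimum. The capacity formula now follows from \eqref{eq:cap-region}. The bounds on $V_L$ follow from $\fG_L\subseteq\fG$ and Lemma~\ref{lem:alphabet}. \hfill$\square$

\section{Explicit Results for Three Encoders}\label{sec:three}

\subsection{A Strategy for the Source}

Let $N(y)$, $y\in\mY$, be a finite family of nonempty finite sets, and let $s\ge1$. A weight $w:\mY\to[0,\infty)$ is \emph{$s$-feasible} if
\[
\sum_{y:\,N(y)\subseteq T}w(y)\le|T|^s\qquad\text{for every finite set }T.
\]
These are the dual constraints of the linear program for $\Gamma_s$ in~\cite{ZYG}. The next lemma, proved in Appendix~\ref{app:entropy}, converts them into an entropy inequality.

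\begin{lemma}\label{lem:entropy}
Let $w$ be $s$-feasible, and let $Y$ be a random variable on $\mY$ with $w(Y)>0$. There is a random variable $Z\in N(Y)$, jointly distributed with $Y$, such that
\[
H(Y)+\E\log w(Y)\le sH(Z).
\]
\end{lemma}

For a weight $w$ on $\mY_2$ and $y\in\mY_3$, let $\bar w(y)$ be the total weight of $\pi^{-1}(y)$.

\begin{lemma}\label{lem:three}
Let $m=3$, $s\ge1$, $\lambda\ge0$ and $A\in\mathbb R$. Suppose that for every distribution $p$ on $\mY_3$ there is an $s$-feasible weight $w$ on $\mY_2$ with
\begin{equation}\label{eq:hyp}
H(p)+\sum_yp(y)\log\bar w(y)\ge A+\lambda H(p).
\end{equation}
Then every $R\in\fR$ satisfies $sR_1+R_2+\lambda R_3\ge A+\lambda\log|\mY_3|$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to give a strategy for the source that forces this inequality for the costs. The source first makes $Y_3$ uniform. After the coder's reply, let $w_u$ satisfy \eqref{eq:hyp} for the distribution of $Y_3$ given $U_3=u$. The source plays $\Lambda_2(y_2\mid y_3,u)=w_u(y_2)/\bar w_u(y_3)$ for $y_2\in\pi^{-1}(y_3)$. Then
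\[
H(Y_2\mid U_3)+\E\log w_{U_3}(Y_2)=H(Y_3\mid U_3)+\E\log\bar w_{U_3}(Y_3)\ge A+\lambda\big(\log|\mY_3|-I_3\big).
\]
After the next reply, the source chooses $\Lambda_1$ by applying Lemma~\ref{lem:entropy} conditionally on each value of $(U_2,U_3)$. This gives
\[
sI_1\ge H(Y_2\mid U_2,U_3)+\E\log w_{U_3}(Y_2).
\]
Adding $I_2=H(Y_2\mid U_3)-H(Y_2\mid U_2,U_3)$ completes the proof.
\end{proof}

\subsection{The Binary Arithmetic Sum}

Let $s_1\approx1.507$ be the root of $2^s+3^s=4^s$. Let $s_2=1/(\log3-1)\approx1.710$, the root of $3^s=2\cdot2^s$. Put $\lambda_s\triangleq\log(1+(2/3)^s)$, which lies in $(0,1)$.

\begin{theorem}\label{thm:sum}
Let $m=3$, let the support be $\{0,1\}^3$, and let $f=x_1+x_2+x_3$. Then $\fR$ consists of the nonnegative vectors with $R_1\ge1$ and
\begin{equation}\label{eq:sum}
sR_1+R_2\ge s\log3+\lambda_s\max\{1-R_3,0\},\qquad s\in\{s_1,s_2\}.
\end{equation}
Consequently,
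\[
\mC(C_1,C_2,C_3;f)=\min\bigg\{C_1,\ (C_1-C_2)\log_32+C_2,\ \min_{s\in\{s_1,s_2\}}\frac{sC_1+C_2+\lambda_sC_3}{\log(2^s+3^s)}\bigg\}.
\]
\end{theorem}

\begin{proof}
We begin with the direct part. At $R_3=1$, the encoder $\En{3}$ sends $X_3$. The pairs $(R_1,R_2)=(\log3,0)$ and $(1,1)$ are then achieved by sending $X_1+X_2$, or $X_1$ and $X_2$ separately.

At $R_3=0$, we apply \eqref{eq:ZYG} to $\En{1}$ and $\En{2}$. The sets $N(y)$ are $\{0,1\}$, $\{1,2\}$ and $\{2,3\}$. Grouping them into one, two or three parts gives
\[
\Gamma_s\le\min\{4^s,\ 2^s+3^s,\ 3\cdot2^s\}.
\]
Suppose that $R_1\ge1$, $R_2\ge0$ and \eqref{eq:sum} holds with $R_3=0$. For $s\le s_1$, we have $sR_1+R_2\ge(s/s_1)(s_1R_1+R_2)\ge\log4^s$. For $s_1\le s\le s_2$, convexity of $\log(2^s+3^s)$ gives $sR_1+R_2\ge\log(2^s+3^s)$. For $s\ge s_2$, the bound $R_1\ge1$ gives $sR_1+R_2\ge\log(3\cdot2^s)$. So this slice of the claimed region is achievable. Its vertices are $(2,0)$, $v$ and $(1,\log3)$, where $v\approx(1.385,0.927)$ is the intersection of the two lines in \eqref{eq:sum}.

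For $R_3=\epsilon\in[0,1]$, the vertices of the slice are
\[
\epsilon(\log3,0)+(1-\epsilon)(2,0),\qquad\epsilon(\log3,0)+(1-\epsilon)v,\qquad\epsilon(1,1)+(1-\epsilon)(1,\log3).
\]
They are achievable by convexity of $\fR$.

For the converse, fixing $X_2$ and $X_3$ shows that $R_1\ge1$. Let $s\in\{s_1,s_2\}$. Give the pairs $(x_2,x_3)=(0,0)$ and $(1,1)$ weight $2^s$ each. Divide the weight $3^s-2^s$ arbitrarily between $(1,0)$ and $(0,1)$. This is $s$-feasible because $3^s\le2\cdot2^s$ and $2^s+3^s\le4^s$. Hence $(\bar w(0),\bar w(1))$ can be any pair with sum $\beta=2^s+3^s$ and both entries at least $2^s$.

We verify \eqref{eq:hyp} with $A=s\log3$ and $\lambda=\lambda_s$. By symmetry, consider a distribution $(p,1-p)$ with $p\ge1/2$. If $p\le3^s/\beta$, take $\bar w=(p\beta,(1-p)\beta)$. The left side of \eqref{eq:hyp} is then $\log\beta=A+\lambda_s$, which suffices. If $p\ge3^s/\beta$, take $\bar w=(3^s,2^s)$. The difference of the two sides is $(1-\lambda_s)h(p)$ plus an affine function, so it is concave. It is nonnegative at $p=3^s/\beta$ and zero at $p=1$, so it is nonnegative between them.

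Condition \eqref{eq:hyp} then also holds with $\lambda=0$. The two applications of Lemma~\ref{lem:three} give \eqref{eq:sum}. The capacity formula follows from \eqref{eq:cap-region}, since the constraint $s_1R_1+R_2\ge s_1\log3$ is implied by the same constraint for $s_2$.
\end{proof}

\begin{remark}
For large $C_3$ and $C_1\ge C_2$, the formula reduces to the main theorem of~\cite{GZ}. With $\En{3}$ silent and $C_1=C_2=1$, the model is the asymmetric diamond network of~\cite{Wang}. Its capacity is therefore $(s_2+1)/(s_2+\log3)\approx0.822$, which equals the upper bound in~\cite{Diamond}. This special case also follows from \eqref{eq:ZYG} alone.
\end{remark}

\subsection{A Rate Region with a Curved Boundary}

\begin{theorem}\label{thm:curved}
Let $m=3$, let the support be $\{0,1\}\times\mathbb Z_5\times\{1,2\}$, and let $f=x_2+x_1x_3\bmod5$. For every $\delta\in[0.32,1/3]$,
\[
\min\big\{R_2:\ (\log3,\ R_2,\ 1-h(\delta))\in\fR\big\}=\log(5/2)+\delta.
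\]
In particular, $\fR$ is not a polyhedron.
\end{theorem}

\begin{proof}
The sets $N(x_2,x_3)=\{x_2,x_2+x_3\}$ are the ten edges of the complete graph on $\mathbb Z_5$. We call $x_3$ the \emph{step} of the edge. The edges of each step form a $5$-cycle.

For the direct part, cover $\{1,2\}^k$ by $2^{k(1-h(\delta))+o(k)}$ Hamming balls of radius $\delta k$. The encoder $\En{3}$ sends the center $\vec u$ of a ball containing $\vec x_3$. Among the five triples $\{c,c+u,c+2u\}$, $c\in\mathbb Z_5$, an edge of step $u$ lies in two, and an edge of the other step lies in one. Hence, for uniform $\vec c$, the box $\prod_i\{c_i,c_i+u_i,c_i+2u_i\}$ contains $\prod_iN(x_{2,i},x_{3,i})$ with probability at least $(2/5)^k2^{-\delta k}$. By the union bound, for each $\vec u$ there is a list of $O(k)(5/2)^k2^{\delta k}$ boxes that serves all inputs in its ball. The encoder $\En{2}$ names a suitable box, and $\En{1}$ names one of its $3^k$ points.

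For the converse, take $s=5/2$. Let a distribution on the two steps have smaller probability $e\le1/2$, and let $t$ be the point of $[2/7,1/3]$ nearest to $e$. Give each edge of the more likely step weight $w_0=(1-t)3^s/2$, and each other edge weight $w_1=t3^s\le w_0$. Sets of $2,3,4,5$ vertices contain total weight at most, respectively,
\[
w_0\le\tfrac5{14}3^s<2^s,\quad 2w_0+w_1=3^s,\quad 3(w_0+w_1)\le2\cdot3^s<4^s,\quad 5(w_0+w_1)\le\tfrac{10}33^s<5^s.
\]
So the weight is $s$-feasible. The left side of \eqref{eq:hyp} equals $s\log3+\log(5/2)+g(e)$, where
\[
g(e)=e+h(e)+(1-e)\log(1-t)+e\log t.
\]

Put $\lambda=1/\log\frac{1-\delta}{\delta}\in(0,1]$. We claim that, on $[0,1/2]$,
\begin{equation}\label{eq:tangent}
g(e)-\lambda h(e)\ge\delta-\lambda h(\delta)=\lambda\log(1-\delta).
\end{equation}
On $[2/7,1/3]$, the left side is $e-\lambda h(e)$, which is convex and stationary at $\delta$. On $[1/3,1/2]$, it is $(1-\lambda)h(e)-\log(3/2)$, which is nondecreasing. On $[0,2/7]$, it is concave, so only $e=0$ remains to be checked. There its value is $\log(5/7)>-0.49$. The right side decreases in $\delta$ and is below $-0.51$ at $\delta=0.32$. This proves \eqref{eq:tangent}.

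Lemma~\ref{lem:three} now gives
\[
sR_1+R_2+\lambda R_3\ge s\log3+\log(5/2)+\delta+\lambda\big(1-h(\delta)\big),
\]
which is the required bound. Since $1-h$ is strictly convex, the section of $\fR$ at $R_1=\log3$ is not a polygon.
\end{proof}

\section{Encoders That Are Not Nested}\label{sec:nonnested}

Codes, capacity and rate region are defined in the same way when each encoder observes an arbitrary subset of the sources. We first reduce one class of such systems to Theorem~\ref{thm:main}. This class includes all four switch positions of~\cite{GZ}, with arbitrary alphabets and functions, under the full-support assumption made there.

\begin{cor}\label{cor:groups}
Suppose that the sources are divided into groups, and that the support is the product of the supports of the groups. Suppose that each group is observed by its own nested encoders, the first of which sees the whole group. Let $f_g$ map an input of group $g$ to the function of the remaining sources that it induces through $f$. Then the capacity is the minimum over $g$ of the capacity of group $g$ for the target function $f_g$.
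\end{cor}

Here a constant $f_g$ imposes no constraint, and a group with one encoder of capacity $C$ contributes $C/\log|\Img f_g|$.

\begin{proof}
If two input sequences of group $g$ have different $f_g$-values, some common input of the other groups makes their $f$-values differ. So the messages of group $g$ must determine $f_g$. Conversely, replacing the input of one group at a time shows that the values of all the $f_g$ determine $f$.
\end{proof}

\begin{remark}\label{rem:shannon}
For arbitrary supports, nestedness cannot be dropped without meeting a well-known open problem. Let $G$ be a vertex-transitive graph with $v$ vertices and at least one edge. Let $\En{1}$ observe an edge of $G$, let $\En{2}$ observe only an endpoint of that edge, and let $f$ be that endpoint. When $C_1$ is large, the task of $\En{2}$ is exactly to color a strong power of $G$~\cite{Wits}. By vertex-transitivity, the capacity is $C_2/\log(v/\Theta(G))$, where $\Theta(G)$ is the Shannon capacity. To our knowledge, $\Theta(G)$ is still unknown for the $7$-cycle.
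\end{remark}

We next solve a family with overlapping observations. The case $(a,c)=(1,2)$ is the main theorem of~\cite{GZ} with the encoders exchanged. The case $(a,c)=(2,2)$ is the diamond network of~\cite{AFKZ}. The proof combines the product weights of~\cite{ZYG} with a count of multiplicities in the spirit of~\cite{AFKZ,GYYL}.

\begin{theorem}\label{thm:overlap}
Let $1\le a\le c$, let the support be $\{0,\dots,a-1\}\times\{0,1\}\times\{0,\dots,c-1\}$, and let $f=x_1+x_2+x_3$. Let $\En{1}$ observe $(X_1,X_2)$ and $\En{2}$ observe $(X_2,X_3)$. With $s=\log(1+1/a)/\log(1+1/c)$, the rate region is given by
\[
R_1\ge\log a,\qquad R_2\ge\log c,\qquad R_1+sR_2\ge\log(a+1)+s\log c.
\]
\end{theorem}

\begin{proof}
The two vertices $(\log(a+1),\log c)$ and $(\log a,\log(c+1))$ are achieved by letting one encoder add $X_2$ to its private source. For fixed $\vec x_2$, each encoder must be injective in its private source, which gives the first two bounds.

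For the third bound, let $D_j=\{j,\dots,j+c-a\}$ for $0\le j\le2a-1$, and give each $D_j$ weight $\omega=c^s/a$. A set of size $\ell$ contains at most $\max\{\ell-c+a,0\}$ of these intervals. The affine function $\omega(\ell-c+a)$ agrees with the convex function $\ell^s$ at $\ell=c$ and $\ell=c+1$. It is thus at most $\ell^s$ at every integer $\ell\ge0$, so the weight is $s$-feasible.

We claim that if $T\subseteq\mathbb Z^k$ contains $b$ boxes $D_{j_1}\times\dots\times D_{j_k}$, then $b\omega^k\le|T|^s$. Assume $b\ge1$, and let $(Y_1,\dots,Y_k)$ be the indices of a uniformly chosen such box. Generate $Z_i\in D_{Y_i}$ by applying Lemma~\ref{lem:entropy} conditionally on $Y^{i-1}$, with fresh randomness for each $i$. Then $Z^k\in T$, and $Z_i$ is conditionally independent of $Z^{i-1}$ given $Y^{i-1}$. Therefore
\[
\log(b\omega^k)=\sum_i\big[H(Y_i\mid Y^{i-1})+\log\omega\big]\le s\sum_iH(Z_i\mid Y^{i-1})\le sH(Z^k)\le s\log|T|.
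\]

For a message $\mu$ of $\En{1}$, let $T_\mu$ be the set of outputs that the decoder can produce from it. Then $|T_\mu|\le|\Img\phi_2|$, and $T_{\phi_1(\vec x_1,\vec x_2)}$ contains $\vec x_1+\vec x_2+\{0,\dots,c-1\}^k$. For a suitable $x_2$, exactly $\kappa_j=\min\{j+1,2a-j\}$ values of $x_1$ satisfy $D_j\subseteq x_1+x_2+\{0,\dots,c-1\}$: take $x_2=0$ if $j<a$, and $x_2=1$ otherwise. By injectivity in $\vec x_1$, the box $\prod_iD_{j_i}$ lies in $T_\mu$ for at least $\prod_i\kappa_{j_i}$ messages $\mu$. Since $\sum_j\kappa_j=a(a+1)$, summing the claim over $\mu$ gives
\[
|\Img\phi_1|\cdot|\Img\phi_2|^s\ge\big(\omega\,a(a+1)\big)^k=\big((a+1)c^s\big)^k.\qedhere
\]
\end{proof}

\section{An Application in Network Function Computation}\label{sec:net}

Let $\mN$ be a directed acyclic network with source set $S$ and sink $\rho$. Each source generates symbols from an alphabet $\mA$, and each edge carries one symbol of $\mA$ per use. The sink must compute a nonconstant function $f$ on $\mA^S$ with zero error. The \emph{computing capacity} $\mC(\mN,f)$ is the supremum of $k/n$ such that $k$ values can be computed in $n$ uses of the network.

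For an edge set $E$, let $K_E$ be the set of sources that have a path to the tail of an edge in $E$, possibly of length zero. Let $I_E$ be the set of sources that are separated from $\rho$ when $E$ is deleted. We assume that every source has a path to $\rho$.

\subsection{A General Upper Bound}

Let $I_E=S$, and let $(E_1,\dots,E_m)$ be any ordered partition of $E$. Consider the nested system in which $\En{j}$ observes the sources in $K_{E_j}\cup\dots\cup K_{E_m}$ and has capacity $C_j=|E_j|\log|\mA|$. Some of its layers $X_j$ may be constant.

\begin{cor}\label{cor:net}
For every such ordered partition with $m\ge2$, we have $\mC(\mN,f)\le1/V$, where $V$ is the value \eqref{eq:V} of the associated nested system.
\end{cor}

\begin{proof}
The messages on $E_j$ depend only on the sources in $K_{E_j}$. Since $I_E=S$, everything that the sink receives is determined by the messages on $E$. So every network code gives an admissible code of at least the same rate for the nested system. Now apply Theorem~\ref{thm:main}.
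\end{proof}

\subsection{Comparison with the Bound of Guang et al.}

The bound of~\cite{GYYL} is
\[
\mC(\mN,f)\le B(\mN,f)\triangleq\min_{E:\ I_E\ne\emptyset}\frac{|E|}{\log_{|\mA|}n_{E,f}}.
\]
We use three facts from its definition, as stated in~\cite[Appendix~C]{GZ}.
\begin{itemize}
\item The integer $n_{E,f}$ is at most $|\mA|^{|I_E|}$.
\item It is defined through \emph{strong partitions} of $E$, whose parts satisfy $I_{E_i}\ne\emptyset$, and $I_{E_i}\cap K_{E_j}=\emptyset$ for $i\ne j$.
\item If $K_E=S$ and $\{E\}$ is the only strong partition, then $n_{E,f}$ is the largest number of values that $f$ takes when the sources outside $I_E$ are fixed.
\end{itemize}
Appuswamy \emph{et al.}~\cite{AFKZ} obtained an unbounded gap for their earlier min-cut bound in networks with a growing number of sources. The following example has only two sources.

\begin{theorem}\label{thm:gap}
For every integer $d\ge2$, there are a network $\mN$ with five nodes and two sources and a function $f$ with $d^{d+1}$ values such that $B(\mN,f)\ge d^2$, whereas the bound in Corollary~\ref{cor:net} is at most $2d$.
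\end{theorem}

\begin{proof}
Let $r=d^{d+1}$ and $q=\binom rd\ge(r/d)^d=d^{d^2}$. Take $\mA=\{0,\dots,q-1\}$, and use it to index the $d$-subsets of $\{1,\dots,r\}$. Let $f(x,y)$ be the element in position $1+(x\bmod d)$ of the $y$th subset, listed in increasing order.

The sources $\sigma_1$ and $\sigma_2$ generate $x$ and $y$. There are two relays $v_1$ and $v_2$. Put a bundle of $2d^2$ edges on each of $\sigma_1\to v_1$, $\sigma_2\to v_1$ and $\sigma_2\to v_2$. Put one edge $e_1$ from $v_1$ to $\rho$, and a set $F$ of $d$ edges from $v_2$ to $\rho$.

Apply Corollary~\ref{cor:net} to $(\{e_1\},F)$, and consider an admissible $k$-shot code with $n$ uses of the resulting system. Given a message of $\En{2}$, at most $q^n$ outputs are possible. A sequence $\vec y$ is determined by the $d$ outputs $f((j,\dots,j),\vec y)$, $0\le j<d$. So at most $q^{dn}$ sequences $\vec y$ share a message of $\En{2}$. There are at most $q^{dn}$ such messages, whence $q^k\le q^{2dn}$ and $k/n\le2d$.

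We now bound $B(\mN,f)$ from below. Let $I_E\ne\emptyset$. If $|E|\ge2d^2$, its term is at least $d^2$, because $n_{E,f}\le q^2$. Otherwise $E$ contains no entire bundle, so it must contain $e_1$. Both sources reach $e_1$, so $K_E=S$ and $\{E\}$ is the only strong partition. If $F\not\subseteq E$, then $I_E=\{\sigma_1\}$ and $n_{E,f}=d$. If $F\subseteq E$, then $|E|\ge d+1$ and $n_{E,f}=r=d^{d+1}$. In both cases, the term is at least $\log q/\log d\ge d^2$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We determined the zero-error compression capacity and the rate region for any number of nested encoders, arbitrary finite sources and arbitrary target functions. The capacity is the reciprocal of the value of a single-letter game and is computable to any accuracy. For three encoders, we solved the binary arithmetic sum and showed that the rate region can be curved. We also solved a family of overlapping systems and obtained an upper bound for network function computation that can improve on~\cite{GYYL} by an arbitrarily large factor.

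We have not decided whether the infima in \eqref{eq:V} are attained on finite alphabets when $m\ge3$. The capacity of two overlapping encoders with an arbitrary target function also remains open, even for sources of full support.

\appendices

\section{Proof of Lemma~\ref{lem:alphabet}}\label{app:alphabet}

Let $\sigma$ ensure $R$ in the unrestricted game. In the restricted game, we denote the auxiliary variables by $\hat U_j$ and take their alphabets to be $\{0,\dots,L\}^{\mY_j}$. The coder runs a hidden play of the unrestricted game, in which each $\hat U_j$ is a function of $U_{\ge j}$.

A move $\Lambda_j(y_j\mid y_{j+1},\hat u_{>j})$ of the source is then also a legal hidden move. Let $\sigma$ answer it with $U_j$. For each value $u$ of $U_{\ge j}$ of positive probability, let $p_u$ be the conditional distribution of $Y_j$. On the event $U_{\ge j}=u$, set
\[
\hat U_j=\big(\lfloor Lp_u(y)\rfloor\big)_{y\in\mY_j}.
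\]
Define $\hat U_j$ arbitrarily on values of probability zero. In the restricted game, the coder plays the conditional distribution of $\hat U_j$ given $(Y_j,\hat U_{>j})$. By induction, $(Y_j,\hat U_{\ge j})$ has the same law in the two games.

For a value $\hat u$ of $\hat U_j$, let $q_{\hat u}$ be the distribution proportional to $\hat u(y)+1$. If $u$ gives $\hat u$, then $Lp_u(y)\le\hat u(y)+1$ and $\sum_y(\hat u(y)+1)\le L+|\mY_j|$. Since $|\mY_j|\le|\mY_2|$, we obtain $p_u(y)\le2^{\eta_L}q_{\hat u}(y)$. Hence
\[
H(Y_j\mid\hat U_{\ge j})\le\E\big[-\log q_{\hat U_j}(Y_j)\big]\le H(Y_j\mid U_{\ge j})+\eta_L.
\]
Equivalently, $I(Y_j;U_{\ge j}\mid\hat U_{\ge j})\le\eta_L$ for $2\le j\le m$.

For $j<m$, the move $\Lambda_j$ depends only on $(Y_{j+1},\hat U_{>j})$. So data processing gives
\begin{equation}\label{eq:loss}
I(Y_j;U_{>j}\mid\hat U_{>j})\le I(Y_{j+1};U_{>j}\mid\hat U_{>j})\le\eta_L.
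\end{equation}
For $j=m$, the left side is zero. Thus, for $j\ge2$, the restricted cost satisfies
\[
H(Y_j\mid\hat U_{>j})-H(Y_j\mid\hat U_{\ge j})\le H(Y_j\mid U_{>j})+\eta_L-H(Y_j\mid U_{\ge j})\le R_j+\eta_L.
\]
For $j=1$, \eqref{eq:loss} and $Z=f(Y_1)$ give $H(Z\mid\hat U_{>1})\le H(Z\mid U_{>1})+\eta_L\le R_1+\eta_L$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

This is the usual type covering argument~\cite{CK}. Draw $\vec u$ uniformly from the sequences for which $(\vec s,\vec u)$ has type $\tau_{SU}$. There are at most $2^{kH_\tau(U\mid S)}$ of them. For a given $\vec y$ as in the lemma, at least $(k+1)^{-|\mathcal S||\mY||\mU|}2^{kH_\tau(U\mid S,Y)}$ of them complete $(\vec s,\vec y)$ to type $\tau$. So one draw succeeds with probability at least
\[
\theta=(k+1)^{-|\mathcal S||\mY||\mU|}\,2^{-kI_\tau(U;Y\mid S)}.
\]
With $\lceil(1+k\ln|\mY|)/\theta\rceil$ independent draws, the probability that some $\vec y$ is missed is at most $e^{-1}$. A suitable list therefore exists. \hfill$\square$

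\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

Among the joint distributions with the given law of $Y$ and with $Z\in N(Y)$, choose one that maximizes $H(Z)$. Let $r$ be the law of $Z$, and put $g(y)=\min_{z\in N(y)}r(z)$.

Suppose that $(y,z)$ has positive probability and that $r(z')<r(z)$ for some $z'\in N(y)$. Moving a little mass from $(y,z)$ to $(y,z')$ would increase $H(Z)$. Hence $r(Z)=g(Y)$ almost surely, and $H(Z)=-\E\log g(Y)$. By Jensen's inequality,
\[
H(Y)+\E\log w(Y)-sH(Z)=\E\log\frac{w(Y)g(Y)^s}{P_Y(Y)}\le\log\sum_yw(y)g(y)^s.
\]
It remains to show that the last sum is at most $1$.

Let $\nu(t)=|\{z:r(z)>t\}|$. This function is nonincreasing, and its integral over $[0,\infty)$ is $1$. If $g(y)>t$, then $N(y)\subseteq\{z:r(z)>t\}$. By $s$-feasibility and the bound $t\nu(t)\le\int_0^t\nu$,
\[
\sum_yw(y)g(y)^s=\int_0^\infty st^{s-1}\sum_{y:\,g(y)>t}w(y)\,dt\le\int_0^\infty st^{s-1}\nu(t)^s\,dt\le\int_0^\infty s\Big(\int_0^t\nu\Big)^{s-1}\nu(t)\,dt=1.
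\]
The lemma follows. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{GZ}
X.~Guang and R.~Zhang, ``Zero-error distributed function compression for binary arithmetic sum,'' arXiv:2305.06619, May 2023.

\bibitem{ZYG}
R.~Zhang, J.~Yang, and X.~Guang, ``Asymmetric zero-error distributed function compression: A set-theoretic approach,'' arXiv:2612.16398, Dec. 2026.

\bibitem{AK}
R.~Ahlswede and J.~K\"orner, ``Source coding with side information and a converse for degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~6, pp.~629--637, 1975.

\bibitem{Wyner}
A.~D. Wyner, ``On source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~3, pp.~294--300, 1975.

\bibitem{Berger}
T.~Berger, ``The source coding game,'' \emph{IEEE Trans. Inf. Theory}, vol.~17, no.~1, pp.~71--76, 1971.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge Univ. Press, 2011.

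\bibitem{AYZ}
R.~Ahlswede, E.-H. Yang, and Z.~Zhang, ``Identification via compressed data,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~1, pp.~48--70, 1997.

\bibitem{Wits}
H.~Witsenhausen, ``The zero-error side information problem and chromatic numbers,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~5, pp.~592--593, 1976.

\bibitem{Shannon}
C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, pp.~8--19, 1956.

\bibitem{Lovasz}
L.~Lov\'asz, ``On the Shannon capacity of a graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~1, pp.~1--7, 1979.

\bibitem{AFKZ}
R.~Appuswamy, M.~Franceschetti, N.~Karamchandani, and K.~Zeger, ``Network coding for computing: Cut-set bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, pp.~1015--1030, 2011.

\bibitem{Huang}
C.~Huang, Z.~Tan, S.~Yang, and X.~Guang, ``Comments on cut-set bounds on network function computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~9, pp.~6454--6459, 2018.

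\bibitem{GYYL}
X.~Guang, R.~W. Yeung, S.~Yang, and C.~Li, ``Improved upper bound on the network function computing capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, pp.~3790--3811, 2019.

\bibitem{Wang}
J.~Wang, S.~Yang, and C.~Li, ``On the tightness of a cut-set bound on network function computation,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018, pp.~1824--1828.

\bibitem{Diamond}
R.~Zhang, X.~Guang, S.~Yang, X.~Niu, and B.~Bai, ``Computation of binary arithmetic sum over an asymmetric diamond network,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~5, 2024.

\end{thebibliography}
\end{document}
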